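\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rg}{\operatorname{rg}}
\newcommand{\wC}{\widetilde{C}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{LevelsThm}{Theorem \ref{levels}}
\newtheorem*{ScottThm}{Theorem (Scott \cite{Scott})}
\newtheorem*{StallingsThm}{Theorem (Stallings \cite{StFib})}

\begin{document}

\title{A short proof of the rank bound for cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed, orientable hyperbolic $3$-manifold and $\phi\colon\pi_1M\to\ZZ$ a non-fibered epimorphism with Thurston norm $\|\phi\|$. We show that $\phi^{-1}(n\ZZ)$ has rank at least $1+n/(6\|\phi\|+1)$. This implies a theorem of DeBlois. The proof follows a single closed curve through the infinite cyclic cover, and uses a parity argument in place of characteristic submanifold theory.
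\end{abstract}

\maketitle

Write $\rk G$ for the least number of elements that generate a group $G$. We give a short proof of DeBlois's lower bound for the ranks of cyclic covers of a hyperbolic $3$-manifold \cite[Theorem 0.1]{DeB}, with a better constant.

\begin{thm}\label{main}
Let $M$ be a closed, orientable hyperbolic $3$-manifold, and let $\phi\colon\pi_1M\to\ZZ$ be an epimorphism that is not induced by a fibration $M\to S^1$. Then for every $n\geq1$, the group $\Gamma_n=\phi^{-1}(n\ZZ)$ satisfies
$$\rk\Gamma_n\ \geq\ 1+\frac{n}{6\|\phi\|+1}\ >\ \frac{n-1}{7\|\phi\|+2}.$$
\end{thm}

The rightmost quantity is the bound stated in \cite{DeB}. Here $\|\phi\|$ is the \textit{Thurston norm} \cite{Thurston}: the least value of $\sum\max\{0,-\chi(S_i)\}$, summed over the components $S_i$ of an embedded oriented surface dual to $\phi$. For Lackenby's \textit{rank gradient} \cite{Lack}, the lower limit of $(\rk\Gamma_n-1)/n$, we obtain:

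\begin{cor}
In the setting of Theorem \ref{main}, $\rg(\pi_1M,\{\Gamma_n\})\geq 1/(6\|\phi\|+1)$.
\end{cor}

DeBlois, Friedl and Vidussi \cite{DFV} proved that this gradient is positive. One of their proofs applies Weidmann's form \cite{W02} of Sela's acylindrical accessibility \cite{Sela} to the tree dual to a norm-minimizing surface $S$. DeBlois made it effective by showing that, for $S$ connected of genus $g$, this tree is $(14g-12)$-acylindrical.\footnote{We have $14g-12=7\|\phi\|+2$, and Weidmann's inequality, as quoted in Section 1 of the arXiv version of \cite{DeB}, reads $n\leq1+2k(\rk\Gamma_n-1)$. Direct substitution therefore gives twice the denominator stated there. Theorem \ref{main} gives the bound as stated.} He translates fixed segments into reduced homotopies, and bounds these using the characteristic submanifold. This requires extending the theory of essential intersections and characteristic subsurfaces of Boyer--Culler--Shalen--Zhang \cite{BCSZ} to annuli and solid tori, which occupies most of \cite{DeB}.

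We keep the strategy of studying the dual tree, but we do not bound the lengths of fixed segments. The lifts of $S$ to the infinite cyclic cover are indexed by $\ZZ$, so each edge of the tree has an integer \textit{level}, and the following suffices.

\begin{LevelsThm}
A nontrivial element of $\pi_1M$ fixes edges on at most $3\|\phi\|$ levels.
\end{LevelsThm}

An element that fixes edges on many levels determines closed geodesics $c_0,c_1,\dots$ on $S$, one for each level. A parity argument (Section \ref{crossings}) shows that a crossing of $c_i$ with $c_j$ gives one of $c_{i+1}$ with $c_{j+1}$. A count of disjoint curves (Section \ref{unions}) shows that some $c_j$ adds nothing essential to the union of its predecessors. Shifting indices then conjugates a subgroup of a surface group into itself, and this forces $\phi$ to fiber (Section \ref{height}). Annuli and solid tori need no separate theory, and $S$ need not be connected. Beyond textbook topology we use only Scott's core theorem and Stallings' fibration theorem.

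The principle that a chain of subsurfaces of $S$ cannot stabilize in the non-fibered case goes back to Cooper--Long \cite{CL} and Li \cite{Li}, and it underlies \cite{BCSZ} and \cite{DeB}. Agol \cite[\S9]{Agol} used it to count levels in the infinite cyclic cover. Our parity argument is of a standard kind, and extracts from characteristic submanifold theory the one consequence that we need. The count in Section \ref{unions} is close to the bound of Bering--Conant--Gaster \cite{BCG} on nested sequences of curves. Finally, the passage from levels to rank, Proposition \ref{access}, is a variant of a theorem of Weidmann \cite[Theorem 1]{W12}, who observed that it is enough to count the edge orbits met by a fixed segment. We include a proof of the version that we use.

\section{Proof of the main theorem}\label{trees}

Throughout, $M$ and $\phi$ are as in Theorem \ref{main}, and $\Gamma=\pi_1M$ acts on $\HH^3$ by deck transformations. Recall that $\Gamma$ is torsion-free and contains no $\ZZ^2$, and that the stabilizer of a geodesic of $\HH^3$ is cyclic.

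Let $S$ be a surface dual to $\phi$ that realizes $\|\phi\|$. After compressing and discarding spheres, we may assume that each component is $\pi_1$-injective, hence of genus at least two. Thus $|\chi(S)|=\|\phi\|$. Call the components of the preimage of $S$ in $\HH^3$ \textit{planes}. The \textit{dual tree} $T$ has an edge for each plane and a vertex for each complementary region, and we identify planes with edges. The group $\Gamma$ preserves the transverse orientations of the planes, so it acts on $T$ without inversions.

Counting signed intersections with planes along paths from a base vertex defines a \textit{height} function $h$ on the vertices of $T$, with $h(gv)=h(v)+\phi(g)$. Each edge joins vertices of heights $i$ and $i+1$ for some $i$, which is its \textit{level}. An element $g$ adds $\phi(g)$ to all levels. In particular the edge stabilizers, which are closed surface groups, lie in $\ker\phi$.

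\begin{prop}[cf.~\cite{W12}]\label{access}
Let a finitely generated group $G$ act without inversions on a tree $T$ whose edges are colored, $G$-invariantly, with $n\geq1$ colors. Suppose that:
\begin{enumerate}
\item every edge has nontrivial stabilizer;
\item for each vertex $v$, some segment $[v,gv]$ with $g\in G$ contains all $n$ colors;
\item each nontrivial element fixes edges of at most $k$ colors.
\end{enumerate}
Then $n\leq(2k+1)(\rk G-1)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{levels}]
Color each edge of the dual tree by its level modulo $n$, and let $G=\Gamma_n$. Condition (1) holds because $\ker\phi\subset\Gamma_n$. For (2), take any $g$ with $\phi(g)=n$. Theorem \ref{levels} gives (3) with $k=3\|\phi\|$. Hence $n\leq(6\|\phi\|+1)(\rk\Gamma_n-1)$.
\end{proof}

Like Weidmann, we prove the proposition by Stallings folding \cite{StFold}.

\begin{proof}[Proof of Proposition \ref{access}]
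For a set $A$ of colors, let $T_A$ be the tree obtained by collapsing all edges with colors in $A$. We consider connected $G$-graphs $Y$ with finite quotient, equipped with an equivariant map $f\colon Y\to T$ that takes edges to edges. Call a vertex or edge of $Y$ \textit{free} if its stabilizer is trivial. Every edge at a free vertex is free. Put
$$d(Y)=\#\{\text{orbits of free edges}\}-\#\{\text{orbits of free vertices}\}.$$
A \textit{marking} of $Y$ is a set $A$ of colors together with an equivariant map $x$, from the vertices of $Y$ to those of $T_A$, that agrees at the two ends of each non-free edge. Its \textit{cost} is $|A|+(2k+1)d(Y)$.

Begin with the Cayley graph for $\rk G$ generators. Map it equivariantly to $T$, sending edges to edge paths of positive length, and subdivide. The action is free, so $A=\emptyset$ and $x=f$ give a marking of cost $(2k+1)(\rk G-1)$.

Suppose that distinct edges $e$ and $e'$ of $Y$, running from a vertex $v$ to vertices $u$ and $u'$, have the same image in $T$. To \textit{fold} them is to identify $ge$ with $ge'$ for all $g\in G$. We claim that a marking of $Y$ yields a marking of the folded graph of no greater cost.

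If neither edge is free, then $x(u)=x(v)=x(u')$, so the marking descends, and $d$ is unchanged. Suppose then that $e$ is free. The fold removes exactly one orbit of free edges, in one of two ways.
\begin{itemize}
\item[(a)] The edge $e'$ is free and not in the orbit of $e$, so the folded edge is free. If just one of $u,u'$ is free, choose notation so that it is $u$. Put $w=u'$.
\item[(b)] Either $e'$ is not free, or $e'=ge$ for some $g$, which fixes $f(e)$ and hence $v$. Either way $v$ is not free. Put $w=v$.
\end{itemize}
In both cases the marking descends provided that $x(u)=x(w)$; in (b) this equality also gives $x(u')=x(v)$. We arrange it as follows.

If $u$ is free, we may redefine $x$ equivariantly on $Gu$ at will. If $w\notin Gu$, set $x(gu)=gx(w)$. If $w\in Gu$, then we are in case (a) and $f(u)=f(w)$, and we let $x(gu)$ be the image of $f(gu)$ in $T_A$. The fold removes at most one orbit of free vertices, so the cost does not increase.

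If $u$ is not free, then neither are $w$ and $u'$, so the fold lowers $d$ by one. A nontrivial element fixing $u$ fixes the segment of $T_A$ from $x(u)$ to the image of $f(u)$. By (3) this segment has at most $k$ colors, and the same holds for $w$. Since $f(u)$ and $f(w)$ are equal or adjacent, collapsing at most $2k+1$ more colors makes $x(u)=x(w)$. This proves the claim.

Now let $e$ be a free edge with an endpoint $v$, and use (1) to choose $g\neq1$ fixing $f(e)$. If $gv\neq v$, a shortest path from $v$ to $gv$ maps to a closed path in $T$, so two consecutive edges have the same image. Folding them brings $v$ closer to $gv$. Thus finitely many folds make $gv=v$, and at most one more makes $ge=e$. Folds never create free edges, so we eventually reach a graph with none. There $d=0$ and $x$ is constant, so $G$ fixes a vertex of $T_A$. By (2), $A$ contains every color. The final cost is therefore $n$, and it is at most $(2k+1)(\rk G-1)$.
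\end{proof}

\section{Cylinders and crossings}\label{crossings}

Fix a hyperbolic metric on $S$, so that each plane is a copy of $\HH^2$. A nontrivial element of $\Gamma$ that preserves a plane has an \textit{axis} in that plane. Two geodesic lines in a plane \textit{cross} if they are distinct and meet.

\begin{lemma}\label{parity}
Let $P,Q,R$ be edges at a vertex $v$ of $T$, with $Q\neq P\neq R$. Suppose that $\alpha$ preserves $P$ and $Q$, that $\beta$ preserves $P$ and $R$, and that their axes in $P$ cross. Then $Q=R$, and the axes of $\alpha$ and $\beta$ cross in this plane too.
\end{lemma}

\begin{proof}
Let $W$ be the closure of the region corresponding to $v$. It is simply connected, since $\HH^3$ and the planes are. The axes of $\alpha$ in $P$ and $Q$ therefore project to homotopic loops in $W/\langle\alpha\rangle$. Lifting a homotopy gives an $\alpha$-equivariant strip $s_\alpha\colon\mathbb{R}\times[0,1]\to W$ whose boundary lines parametrize these axes. We take it to be smooth, to meet $\partial W$ only along its boundary, and to do so transversely. Define $s_\beta$ likewise, using $P$ and $R$.

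As the axes in $P$ differ, $\langle\alpha\rangle\cap\langle\beta\rangle=1$, so the elements $\beta^{-q}\alpha^p$ are distinct for distinct $(p,q)$. By proper discontinuity, $\alpha^ps_\alpha([0,1]^2)$ meets $\beta^qs_\beta([0,1]^2)$ for only finitely many $(p,q)$. Hence
$$Z=\{(y,z): s_\alpha(y)=s_\beta(z)\}$$
is compact. Also $\alpha$ and $\beta$ share no axis in any plane, so the boundary lines of the strips are transverse in $\partial W$. After a compactly supported perturbation rel boundary, $Z$ is a compact $1$-manifold whose endpoints correspond to the crossings of these lines. Their number is even, and exactly one lies in $P$. So there is another, which must lie in $Q\cap R$.
\end{proof}

Applying the lemma one edge at a time gives:

\begin{cor}\label{follow}
Suppose that $\alpha$ and $\beta$ fix segments of $T$ with the same initial vertex and the same first edge, and that their axes in this edge cross. Then one segment is an initial part of the other, and the axes cross in every common edge. \qed
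\end{cor}

\section{Unions of closed geodesics}\label{unions}

We regard closed geodesics as subsets of $S$. Their \textit{lifts} are geodesic lines in the planes, and a closed geodesic is simple if no two of its lifts cross. For a finite union of closed geodesics, any two lifts in one component of the preimage are joined by a finite chain of lifts in which consecutive members cross.

\begin{lemma}\label{count}
Let $c_0,\dots,c_m$ be distinct closed geodesics in $S$, either all simple or all non-simple, with $m\geq3|\chi(S)|$. Let $\wC_j$ be the preimage of $C_j=c_0\cup\dots\cup c_j$ in the union of the planes. Then for some $j\geq1$, each component of $\wC_j$ contains exactly one component of $\wC_{j-1}$.
\end{lemma}

\begin{proof}
Put $\wC_{-1}=\emptyset$, and recall that $S$ contains at most $\xi=\frac32|\chi(S)|$ disjoint, pairwise non-homotopic, essential simple closed curves. We show that each of the two ways of failing occurs for at most $\xi$ indices $j\in\{0,\dots,m\}$. As $m+1>2\xi$, this suffices.

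Suppose first that some component of $\wC_j$ contains no component of $\wC_{j-1}$. Then $c_j$ misses all its predecessors, so the geodesics $c_j$ of this kind are pairwise disjoint. If they are simple, there are at most $\xi$ of them. If not, take disjoint regular neighborhoods of them and add all complementary disks. Each resulting piece has non-cyclic fundamental group, hence negative Euler characteristic, and the complement has non-positive Euler characteristic. So there are at most $|\chi(S)|\leq\xi$ of them.

For the other kind of failure, choose regular neighborhoods $N_j$ of the graphs $C_j$ with $N_{j-1}\subset\operatorname{int}N_j$. Suppose that distinct components $\Theta,\Theta'$ of $\wC_{j-1}$ lie in one component of $\wC_j$. They are separated, in their plane, by a component $\tilde b$ of the preimage of $\partial N_{j-1}$. Both are unbounded, so $\tilde b$ is not a circle, and it covers an essential component $b_j$ of $\partial N_{j-1}$. Let $\lambda$ be the geodesic line with the same endpoints as $\tilde b$. The lines of $\wC_{j-1}$ miss $\tilde b$, so none of them crosses $\lambda$, and $\Theta$ and $\Theta'$ lie in opposite closed half-planes bounded by $\lambda$.

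A chain of consecutively crossing lines of $\wC_j$ leads from $\Theta$ to $\Theta'$. One of these must cross $\lambda$: otherwise none would equal $\lambda$, and all would lie in one open half-plane. Thus the geodesic homotopic to $b_j$ crosses $c_j$, but none of $c_0,\dots,c_{j-1}$. It follows that the curves $b_j$ for different $j$ are non-homotopic. They are disjoint because the $N_j$ are nested, so there are at most $\xi$ of them.
\end{proof}

\section{Cylinders have bounded height}\label{height}

We now prove the remaining ingredient of Theorem \ref{main}.

\begin{thm}\label{levels}
A nontrivial element of $\pi_1M$ fixes edges on at most $3\|\phi\|$ levels.
\end{thm}

We quote two classical results, in the forms that we need.

\begin{ScottThm}
If $1\neq L\leq\Gamma$ is finitely generated, then $\HH^3/L$ contains a compact, irreducible $3$-submanifold whose inclusion is a homotopy equivalence.
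\end{ScottThm}

\begin{StallingsThm}
An epimorphism $\Gamma\to\ZZ$ with finitely generated kernel is induced by a fibration $M\to S^1$.
\end{StallingsThm}

The hypothesis that $\phi$ is not fibered enters only through the following standard consequence of them.

\begin{lemma}\label{ascend}
Let $H$ be a nontrivial, finitely generated subgroup of the stabilizer of a plane. If $t^{-1}Ht\subset H$, then $\phi(t)=0$.
\end{lemma}

\begin{proof}
Suppose that $\phi(t)\neq0$. Then $L=\langle H,t\rangle$ is not cyclic, since $\phi(H)=0$. It is a quotient of the ascending HNN extension of $H$ with stable letter $t$, in which every element has the form $t^p\eta t^{-q}$ with $\eta\in H$. If such an element is trivial in $\Gamma$, then applying $\phi$ gives $p=q$, and so $\eta=1$. Thus $L$ is this HNN extension. Now $H$ is the fundamental group of a finite graph or of a closed surface of genus at least two, and the mapping torus of a self-map of that space is a $K(L,1)$. Hence $\chi(L)=0$, and $H_3(L)=0$ if $H$ is free.

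Let $K\subset\HH^3/L$ be the submanifold given by Scott's theorem. Its boundary contains no spheres and has Euler characteristic $2\chi(K)=0$, so it consists of tori. As $L$ contains no $\ZZ^2$, a boundary torus would compress, making $K$ a solid torus and $L$ cyclic. So $K$ is closed. Therefore $L$ has finite index in $\Gamma$ and $H_3(L)\neq0$, and $H$ is a closed surface group of genus at least two. Such a group is not isomorphic to a proper subgroup of itself, so $t^{-1}Ht=H$. Then $H=L\cap\ker\phi$ has finite index in $\ker\phi$, which is thus finitely generated. Stallings' theorem contradicts our hypothesis on $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{levels}]
Put $m=3\|\phi\|=3|\chi(S)|$, and suppose that $\gamma\neq1$ fixes edges on more than $m$ levels. After adding a constant to $h$, we may assume that $\gamma$ fixes a segment from a vertex of height $0$ to one of height at least $m+1$. For $0\leq i\leq m$, let $P_i$ be the \textit{first} edge of level $i$ on this segment. The segment traverses these edges in order, each in the upward direction. Let $\ell_i$ be the axis of $\gamma$ in $P_i$, and $c_i$ its image in $S$. The lifts of $c_i$ are the lines $a\ell_i$ for $a\in\Gamma$. We make three observations.

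\smallskip
(i) \textit{The $c_i$ are distinct.} If $a\ell_i=\ell_j$, then $\phi(a)=j-i$, and $a\gamma a^{-1}$ and $\gamma$ have a common nontrivial power. So $a$ preserves the geodesic of $\HH^3$ along which $\gamma$ translates, and $a$ and $\gamma$ lie in a cyclic group. Since $\phi(\gamma)=0$, we get $\phi(a)=0$.

\smallskip
(ii) \textit{If one $c_i$ is non-simple, then all are.} Suppose that $a\ell_i$ crosses $\ell_i$, so that $a$ preserves $P_i$. Let $\sigma$ be the segment with first edge $P_i$ and last edge $P_j$. Apply Corollary \ref{follow} to $\sigma$ and $a\sigma$, which are fixed by $\gamma$ and $a\gamma a^{-1}$. They have the same length, so they coincide, and $a\ell_j$ crosses $\ell_j$.

\smallskip
(iii) \textit{If $a\ell_i$ crosses $b\ell_j$, with $i,j<m$, then $a\ell_{i+1}$ crosses $b\ell_{j+1}$.} Let $\sigma_i$ be the segment with first edge $P_i$ and last edge $P_{i+1}$. The segments $a\sigma_i$ and $b\sigma_j$ are fixed by $a\gamma a^{-1}$ and $b\gamma b^{-1}$, and they start by traversing the same edge upward. Each ends with its first edge on the next level, so neither is a proper initial part of the other. By Corollary \ref{follow} they coincide, and the axes cross in the last edge.

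\smallskip
By (i) and (ii), Lemma \ref{count} applies. Fix the index $j$ that it provides, and call the components of $\wC_{j-1}$ \textit{clusters}. Each component of $\wC_j$ contains exactly one cluster, and so has the same stabilizer as that cluster. Call a component of $\wC_{j-1}$ or $\wC_j$ \textit{large} if it is not a single line, or equivalently, if its stabilizer is not cyclic. The component of $\wC_j$ containing $\ell_j$ also contains a lift of an earlier $c_i$, so it is large. Hence there is a large cluster.

Given a large cluster $\Theta$, consider all pairs $(a,i)$ with $i<j$ and $a\ell_i\subset\Theta$. Any two are joined by a chain of such pairs in which consecutive lines cross. (If two pairs name the same line, pass through a line that crosses it.) By (iii), the lines $a\ell_{i+1}$ all lie in one component of $\wC_j$. Let $F(\Theta)$ be the cluster in that component. Then $F(g\Theta)=gF(\Theta)$ for all $g\in\Gamma$. So the stabilizer of $F(\Theta)$ contains that of $\Theta$, and $F(\Theta)$ is again large. The plane containing $F(\Theta)$ is one level above the plane containing $\Theta$.

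There are finitely many orbits of clusters, one for each component of $C_{j-1}$. Iterating $F$, we therefore find a large cluster $\Theta$, an integer $p\geq1$ and an element $t\in\Gamma$ with $F^p(\Theta)=t\Theta$. Comparing levels gives $\phi(t)=p$, and the stabilizer $H$ of $\Theta$ satisfies $H\subset tHt^{-1}$. This group is nontrivial and preserves a plane. It is finitely generated, being the image of the fundamental group of a component of the finite graph $C_{j-1}$. This contradicts Lemma \ref{ascend}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agol} I.~Agol, \textit{Lower bounds on volumes of hyperbolic Haken $3$-manifolds}, arXiv:math/9906182.

\bibitem{BCG} E.~A.~Bering IV, G.~Conant and J.~Gaster, \textit{On the complexity of finite subgraphs of the curve graph}, arXiv:1609.02548.

\bibitem{BCSZ} S.~Boyer, M.~Culler, P.~B.~Shalen and X.~Zhang, \textit{Characteristic subsurfaces and Dehn filling}, Trans. Amer. Math. Soc. \textbf{357} (2005), 2389--2444.

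\bibitem{CL} D.~Cooper and D.~D.~Long, \textit{Virtually Haken Dehn-filling}, J. Differential Geom. \textbf{52} (1999), 173--187.

\bibitem{DeB} J.~DeBlois, \textit{Explicit rank bounds for cyclic covers}, Algebr. Geom. Topol. \textbf{16} (2016), 1343--1371; arXiv:1310.7823.

\bibitem{DFV} J.~DeBlois, S.~Friedl and S.~Vidussi, \textit{Rank gradients of infinite cyclic covers of $3$-manifolds}, Michigan Math. J. \textbf{63} (2014), 65--81.

\bibitem{Lack} M.~Lackenby, \textit{Expanders, rank and graphs of groups}, Israel J. Math. \textbf{146} (2005), 357--370.

\bibitem{Li} T.~Li, \textit{Immersed essential surfaces in hyperbolic $3$-manifolds}, Comm. Anal. Geom. \textbf{10} (2002), 275--290.

\bibitem{Scott} G.~P.~Scott, \textit{Compact submanifolds of $3$-manifolds}, J. London Math. Soc. (2) \textbf{7} (1973), 246--250.

\bibitem{Sela} Z.~Sela, \textit{Acylindrical accessibility for groups}, Invent. Math. \textbf{129} (1997), 527--565.

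\bibitem{StFib} J.~Stallings, \textit{On fibering certain $3$-manifolds}, in: Topology of $3$-manifolds and related topics, Prentice-Hall, 1962, 95--100.

\bibitem{StFold} J.~Stallings, \textit{Foldings of $G$-trees}, in: Arboreal group theory, Math. Sci. Res. Inst. Publ. \textbf{19}, Springer, 1991, 355--368.

\bibitem{Thurston} W.~P.~Thurston, \textit{A norm for the homology of $3$-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no.~339, 99--130.

\bibitem{W02} R.~Weidmann, \textit{The Nielsen method for groups acting on trees}, Proc. London Math. Soc. (3) \textbf{85} (2002), 93--118.

\bibitem{W12} R.~Weidmann, \textit{On accessibility of finitely generated groups}, Q. J. Math. \textbf{63} (2012), 211--225. We refer to the version arXiv:math/0702185.

\end{thebibliography}

\end{document}
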